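\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}

\title{\bf Defective Colouring of Linear Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a random $k$-colouring of an $(r+1)$-uniform hypergraph, a vertex of degree $\lambda k^r$ lies in $\lambda$ monochromatic edges on average. We show that, for $r\geq 2$, linear hypergraphs of maximum degree $\lambda k^r$ have $k$-colourings that beat this average at every vertex. If $k$ is large, $d\leq\lambda\leq k^{o(1)}$ and $\lambda-d-d\log(\lambda/d)\leq(1-\epsilon)\log k$, then there is a $k$-colouring in which each vertex lies in at most $d$ monochromatic edges. The right-hand side is best possible up to a factor of $r+1$, and it is the exact threshold for constructing a colour class by a local rule. The number of colours needed for defect $d$ at maximum degree $\Delta$ has order $(\Delta/(d+\log\Delta))^{1/r}$. In particular, a conjecture of Gir\~ao, Illingworth, Scott and Wood is false.
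\end{abstract}

\section{Introduction}

A basic problem in hypergraph colouring is to decide when the bounds given by the local lemma can be improved. Erd\H{o}s and Lov\'asz~\cite{EL} showed that $O(\Delta^{1/r})$ colours suffice to colour an $(r+1)$-uniform hypergraph of maximum degree $\Delta$ without a monochromatic edge. One way to save colours is to assume sparsity~\cite{AKPSS,DLR,CM,LP}. Frieze and Mubayi~\cite{FM} proved that $O((\Delta/\log\Delta)^{1/r})$ colours suffice when $r\geq2$ and the hypergraph is \emph{linear}, meaning that no two edges share two vertices. Another way is to relax the colouring. Call a colouring \emph{$d$-defective} if no vertex lies in more than $d$ monochromatic edges. Gir\~ao, Illingworth, Scott and Wood~\cite{GISW} proved that, for $d<\Delta$, there is always a $d$-defective colouring with $O((\Delta/(d+1))^{1/r})$ colours. They asked how the two savings combine, and conjectured that for linear hypergraphs and $d\geq 2$ the number of colours needed is
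\begin{equation}\label{conj}
O\Bigl(\bigl(\tfrac{\Delta}{\log\Delta}\cdot\tfrac{\log d}{d}\bigr)^{1/r}\Bigr).
\end{equation}

We show that the trade-off is instead governed by the lower tail of the Poisson distribution. For $0<d\leq\lambda$, let
\[
I(\lambda,d)=\lambda-d-d\log(\lambda/d).
\]
Set $I(\lambda,0)=\lambda$, and $I(\lambda,d)=0$ for $d>\lambda$.

\begin{theorem}\label{main}
For every integer $r\geq2$ and every $\epsilon\in(0,1)$ there are $\delta>0$ and $k_0$ such that the following hold for all integers $k\geq k_0$ and $d\geq0$ and all real $1\leq\lambda\leq k^\delta$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $I(\lambda,d)\leq(1-\epsilon)\log k$, then every linear $(r+1)$-uniform hypergraph with maximum degree at most $\lambda k^r$ has a $d$-defective $k$-colouring.
\item If $I(\lambda,d)\geq(r+1+\epsilon)\log k$, then some linear $(r+1)$-uniform hypergraph with maximum degree at most $\lambda k^r$ has no $d$-defective $k$-colouring.
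\end{enumerate}
\end{theorem}

The main content is part (a), and its constant is exact in the following sense. A random set $J$ of vertices is \emph{$R$-local} if the vertices carry independent random labels and, for each $v$, the labels within distance $R$ of $v$ determine whether $v\in J$. The rule may depend on $v$ and on the whole hypergraph. Call $J$ a \emph{$(k,d)$-class} if it always induces maximum degree at most $d$, and $\prob(v\in J)\geq1/k$ for every $v$. For example, a uniformly random colour class of a $d$-defective $k$-colouring is a $(k,d)$-class.

\begin{theorem}\label{local}
With the same quantifiers as in Theorem~\ref{main}, the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $I(\lambda,d)\leq(1-\epsilon)\log k$, then every linear $(r+1)$-uniform hypergraph with maximum degree at most $\lambda k^r$ has a $k$-local $(k,d)$-class.
\item If $I(\lambda,d)\geq(1+\epsilon)\log k$, then for every $R$ some linear $(r+1)$-uniform hypergraph with maximum degree at most $\lambda k^r$ has no $R$-local $(k,d)$-class.
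\end{enumerate}
\end{theorem}

For the number of colours we obtain the following.

\begin{corollary}\label{order}
Fix $r\geq2$. For large $\Delta$ and all $0\leq d<\Delta$, the least $k$ such that every linear $(r+1)$-uniform hypergraph with maximum degree at most $\Delta$ has a $d$-defective $k$-colouring is
\[
\Theta\Bigl(\bigl(\tfrac{\Delta}{d+\log\Delta}\bigr)^{1/r}\Bigr).
\]
\end{corollary}

We make some remarks on these results.
\begin{itemize}
\item Corollary~\ref{order} shows that \eqref{conj} fails whenever $d\to\infty$ and $d=\Delta^{o(1)}$. The corollary is the easy part of the paper. Its upper bound is the better of the bounds in \cite{FM} and \cite{GISW}, and its lower bound is a first moment calculation.

\item Theorem~\ref{main} is much more precise. If $\log k\ll\lambda\leq k^{o(1)}$, then the least defect that can be guaranteed with $k$ colours is
\[
\lambda-c\sqrt{\lambda\log k},\qquad\text{where}\quad \sqrt2-o(1)\leq c\leq\sqrt{2r+2}+o(1).
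\]
For comparison, discarding a $d/\lambda$ proportion of the edges and colouring the rest properly would only suggest defect $\lambda-O(\log k)$.

\item At $d=0$, Theorem~\ref{main}(a) gives $(1+o(1))(r\Delta/\log\Delta)^{1/r}$ colours. This is the so-called shattering threshold, which Dhawan, Methuku and Vo~\cite{DMV} attained for list colouring of uncrowded hypergraphs; see also \cite{YZ,DLMVY}. Our concern is the dependence on $d$. A lower-tail rate function also governs the defective chromatic number of random graphs, as shown by Kang and McDiarmid~\cite{KM}.

\item Our colour classes are built using vertex weights that evolve as martingales. This idea goes back to Johansson~\cite{Joh}. The one-colour, vertex-by-vertex form is due to Martinsson and Steiner~\cite{MS}, and has been used for hypergraphs in \cite{Dha,DLMVY}. Here a completed edge reduces a weight without setting it to zero, and a single correlation inequality (Lemma~\ref{product}) controls the process.

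\item Theorem~\ref{local}(b) follows the overlap method of Gamarnik and Sudan~\cite{GS} and Rahman and Vir\'ag~\cite{RV}, in the form given by Wein~\cite{Wein}. Dhawan and Wang~\cite{DW} applied that method to independent sets in hypergraphs.
\end{itemize}

\subsection{Notation}

Hypergraphs are finite and $(r+1)$-uniform with $r\geq2$, and logarithms are natural. For $S\subseteq V(G)$, the subhypergraph induced by $S$ is $G[S]$, and $\deg_S(v)$ is the degree of $v$ in $G[S]$. Distances are measured in the graph that joins two vertices when they share an edge. Unless stated otherwise, implicit constants and the word ``large'' depend only on $r$ and $\epsilon$. We write $x_+=\max\{x,0\}$ and use the conventions $0^0=1$ and $0\log0=0$.

\subsection{Probabilistic Tools}

The first three lemmas are standard.

\begin{lemma}[Lov\'asz local lemma~\cite{EL}]
Consider finitely many events, each of probability at most $p$ and each mutually independent of all but at most $D\geq1$ of the others. If $4pD\leq1$, then with positive probability none of them occurs.
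\end{lemma}

In particular, a hypergraph of maximum degree at most $\Delta$, where $\Delta\geq1$, has a proper colouring with $\lceil(4(r+1)\Delta)^{1/r}\rceil$ colours.

\begin{lemma}[Chernoff bounds]
If $X$ is binomial with mean $\mu$ and $0\leq t\leq\mu$, then $\prob(X\leq t)\leq e^{-I(\mu,t)}$ and $\prob(X\geq\mu+t)\leq e^{-t^2/(3\mu)}$.
\end{lemma}

\begin{lemma}[McDiarmid's inequality~\cite{McD}]
Let $X$ be a function of $n$ independent random variables, each of which can affect $X$ by at most $K$. Then $\prob(|X-\EX X|\geq t)\leq2\exp(-2t^2/(nK^2))$ for all $t\geq0$.
\end{lemma}

Upper tails of dependent sums will be bounded through moments.

\begin{lemma}\label{moments}
Let $m$ be a positive integer, and let $Y_1,\dots,Y_n$ take values in $[0,b]$, where $n\leq D$. Suppose that $\EX\prod_{i\in F}Y_i\leq C\rho^m$ for every set $F$ of $m$ indices. Then, for all $y>0$,
\[
\prob\Bigl(\sum_iY_i>y+mb\Bigr)\leq C(D\rho/y)^m .
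\]
\end{lemma}

\begin{proof}
The sum of $Y_{i_1}\cdots Y_{i_m}$ over sequences of distinct indices has mean at most $C(D\rho)^m$. On the event in question it is at least $y^m$, as we see by summing over one index at a time. Apply Markov's inequality.
\end{proof}

We also need some properties of the rate function.

\begin{lemma}\label{rate}
Let $\lambda>0$ and $d,d',t\geq0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $I(\lambda,d)\leq I(\lambda+t,d)\leq I(\lambda,d)+t$.
\item $\bigl|\sqrt{I(\lambda,d)}-\sqrt{I(\lambda,d')}\bigr|\leq\sqrt2\,\bigl|\sqrt d-\sqrt{d'}\bigr|$.
\item If $0<d\leq\lambda$, then $I(\lambda,d)\geq\frac12d\log^2(\lambda/d)$. If $0\leq d\leq\lambda$, then $I(\lambda,d)\geq(\lambda-d)^2/(2\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds since $\partial I/\partial\lambda=(1-d/\lambda)_+$. For (iii), put $y=\log(\lambda/d)$, so that $I=d(e^y-1-y)\geq dy^2/2$. The second bound holds because $I$ and $\partial I/\partial d$ vanish at $d=\lambda$, while $\partial^2I/\partial d^2=1/d\geq1/\lambda$. For (ii), the function $f(x)=\sqrt{I(\lambda,x^2)}$ is continuous and vanishes for $x\geq\sqrt\lambda$. For $0<x<\sqrt\lambda$ we have $|f'(x)|=x\log(\lambda/x^2)/f(x)\leq\sqrt2$ by (iii).
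\end{proof}

\section{Proof of the upper bounds}

To see where $I$ comes from, colour a linear hypergraph uniformly at random with $k$ colours, and let $v$ have degree $\lambda k^r$. For each colour, the number of edges at $v$ whose other vertices all receive that colour is roughly Poisson with mean $\lambda$. So about $ke^{-I(\lambda,d)}$ colours would put $v$ in at most $d$ monochromatic edges, and $v$ has many acceptable colours when $I(\lambda,d)\leq(1-\epsilon)\log k$. The difficulty is that every vertex must take one of these rare colours. Such strongly biased choices could be correlated, and a small positive correlation within edges would cancel the gain.

\subsection{First Steps}

We construct one colour class at a time. The key statement is the following.

\begin{lemma}\label{oneclass}
Let $\epsilon\in(0,1)$ and $\gamma=\epsilon^2/800$, and let $q$ be a large real number. Suppose that $1\leq\lambda\leq q^\gamma$, and that $d\geq0$ is an integer with $I(\lambda,d)\leq(1-\epsilon)\log q$. Then every linear hypergraph $G$ with maximum degree at most $\lambda q^r$ has a $3q^{3\gamma}$-local random set $J$ such that
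\begin{enumerate}[label=\textup{(\roman*)}]
\item $G[J]$ has maximum degree at most $d$,
\item $\prob(v\in J)\geq(1-q^{-\gamma})/q$ for every vertex $v$, and
\item $\prob(u,v\in J)\leq2/q^2$ for all distinct vertices $u$ and $v$.
\end{enumerate}
\end{lemma}

Independent copies of $J$ colour part of $G$ with almost no waste. The rest of $G$ is then treated with fresh colours, as in \cite{GISW}.

\begin{lemma}\label{nibble}
Under the hypotheses of Lemma~\ref{oneclass}, let $\eta=q^{-\gamma}$ and $\ell=\lceil\eta q\rceil$. Then $G$ has a $d$-defective partial colouring with $\ell$ colours in which the uncoloured vertices induce maximum degree at most $\lambda\bigl(q-(1-4\eta)\ell\bigr)^r$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{main}(a) and \ref{local}(a) assuming Lemmas~\ref{oneclass} and \ref{nibble}]
We apply the lemmas with $\epsilon/2$ in place of $\epsilon$. Let $\gamma$ be the resulting constant, so $\gamma<\epsilon/4$, and let $\delta=\gamma/4$. Put
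\[
q_0=(1-k^{-\gamma/2})k\qquad\text{and}\qquad\lambda_0=\lambda(k/q_0)^r .
\]
Then $G$ has maximum degree at most $\lambda_0q_0^r$, and $\lambda_0\leq\lambda+1$. For every $q\in[k^{1-\gamma},k]$ we have $\lambda_0\leq q^\gamma$ and, by Lemma~\ref{rate}(i),
\[
I(\lambda_0,d)\leq(1-\epsilon)\log k+1\leq(1-\epsilon/2)\log q .
\]
Since $(1-q_0^{-\gamma})/q_0\geq1/k$, Lemma~\ref{oneclass} with parameters $q_0$ and $\lambda_0$ gives Theorem~\ref{local}(a).

For Theorem~\ref{main}(a), apply Lemma~\ref{nibble} repeatedly to the uncoloured subhypergraph, keeping $\lambda_0$ fixed and using new colours each time. Start with $q=q_0$ and stop once $q<k^{1-\gamma}$. A round with $\ell$ colours reduces $q$ by at least $(1-4k^{-3\gamma/4})\ell$, and $q$ stays positive. So these rounds use at most $q_0+O(k^{1-3\gamma/4})$ colours. What remains has maximum degree at most $\lambda_0k^{(1-\gamma)r}$, and can be properly coloured with $O(k^{1-3\gamma/4})$ further colours. The total is at most $k-k^{1-\gamma/2}+O(k^{1-3\gamma/4})\leq k$.
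\end{proof}

\begin{proof}[Proof of Lemma~\ref{nibble} assuming Lemma~\ref{oneclass}]
Let $J_1,\dots,J_\ell$ be independent copies of $J$. Give each vertex the least colour $i$ for which it lies in $J_i$, if there is one. This partial colouring is $d$-defective.

Put $\Delta=\lambda q^r$, $m=\lceil\sqrt q\,\rceil$ and $x=\ell/q$, so that $\eta\leq x\leq2\eta$. If $U$ is a set of $rm$ vertices, then by inclusion--exclusion,
\[
\prob(J\cap U\neq\varnothing)\geq\frac{rm(1-\eta)}{q}-\frac{(rm)^2}{q^2}\geq\frac{rm(1-2\eta)}{q}.
\]
Hence $U$ is entirely uncoloured with probability at most $\rho^m$, where $\rho=e^{-rx(1-2\eta)}$.

For a vertex $v$, let $D_v$ count the edges $e\ni v$ for which $e\setminus\{v\}$ is entirely uncoloured. The sets $e\setminus\{v\}$ are disjoint, so Lemma~\ref{moments} applies with $b=C=1$ and $y=\Delta\rho e^{\eta^2}$. As $y+m\leq\Delta\rho e^{2\eta^2}$, it gives
\[
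\prob\bigl(D_v>\Delta\rho e^{2\eta^2}\bigr)\leq e^{-\eta^2m}\leq\exp(-q^{1/2-2\gamma}).
\]
This event is determined by the labels within distance $3q^{3\gamma}+1$ of $v$. It is therefore mutually independent of all but $\exp(O(q^{3\gamma}\log q))$ of the corresponding events for other vertices. By the local lemma, there is an outcome in which none of them occurs. Finally,
\[
(\rho e^{2\eta^2})^{1/r}\leq e^{-x(1-3\eta)}\leq1-x(1-3\eta)+x^2/2\leq1-x(1-4\eta),
\]
which gives the required degree bound.
\end{proof}

The rest of this section proves Lemma~\ref{oneclass}.

\subsection{The random set}

We may assume that $d\leq\lceil\lambda\rceil$, since $I(\lambda,\lceil\lambda\rceil)=0$. Put $s=\epsilon/20$, so that $\gamma=s^2/2$, and let
\[
\Delta=\lambda q^r,\quad p=1/q,\quad b=q^{-s},\quad T=\lceil q^{3\gamma}\rceil,\quad m=\lceil q^{2\gamma}\rceil,\quad B=2rm .
\]
We aim for an average degree $\mu$ slightly below $d$. Define
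\[
\mu=\min\Bigl\{\lambda,\ \bigl(\sqrt d-s\sqrt{\log q}\,\bigr)_+^2\Bigr\},\qquad\theta=\mu/\lambda,\qquad\iota=I(1,\theta)=1-\theta+\theta\log\theta .
\]
By Lemma~\ref{rate}(ii),
\begin{equation}\label{budget}
\lambda\iota=I(\lambda,\mu)\leq\bigl(\sqrt{1-\epsilon}+\sqrt2\,s\bigr)^2\log q\leq(1-8s)\log q .
\end{equation}

The label of a vertex $v$ is a pair $(t_v,U_v)$ of independent random variables, uniform on $\{1,\dots,T\}$ and $[0,1]$ respectively. Order the vertices by $t_v$, breaking ties in a fixed way. An edge is \emph{regular} if its vertices have distinct values of $t$. The \emph{head} of a regular edge is its last vertex, the \emph{neck} is its second last vertex, and the \emph{base} consists of the other $r-1$ vertices.

We build a set $A$ by processing the vertices in order. A regular edge is \emph{primed} if its base lies in $A$; this is decided before its neck is processed. A \emph{common neck} of distinct vertices $u$ and $u'$ is a vertex that is the neck both of a primed edge with head $u$ and of a primed edge with head $u'$. Initially every vertex $v$ has weight $w_v=p$ and no vertex is \emph{stopped}. A vertex $z$ is processed as follows.
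\begin{enumerate}
\item Let $\pi_z=0$ if $z$ is stopped, and $\pi_z=w_z$ otherwise. Put $z$ in $A$ if $U_z<\pi_z$. Let $\xi_z$ be the indicator that $z\in A$.
\item For each primed edge with neck $z$ whose head $u$ is not stopped, \emph{update} $u$ by multiplying $w_u$ by
\[
\phi_z=\frac{1-(1-\theta)\xi_z}{1-(1-\theta)\pi_z}.
\]
\item Stop each vertex $u$ just updated if $w_u>b$, or if $u$ and some other vertex have at least $B$ common necks among the vertices processed so far, including $z$.
\end{enumerate}
At the end, let $J=\{v\in A:\deg_A(v)\leq d\}$. Property (i) of Lemma~\ref{oneclass} is immediate.

A vertex that is not stopped has weight at most $b$. Thus $\pi_z\leq b$ and $0\leq\phi_z\leq e^{2b}$, and all weights are at most $2b$. Given the past, $\phi_z$ has mean $1$. By linearity each vertex is updated at most once per step, so each $w_v$ is a martingale. It does not change once $v$ has been processed or stopped, and we denote its final value by $w_v^*$.

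The pair $(\pi_v,\xi_v)$ is determined by the labels within distance $2$ of $v$, together with the pairs $(\pi_y,\xi_y)$ for those $y$ within distance $2$ that have $t_y<t_v$. By induction it is determined by the labels within distance $2t_v$. Hence $J$ is $(2T+1)$-local, and $2T+1\leq3q^{3\gamma}$.

\subsection{A correlation inequality}

Write $\prob_t$ and $\EX_t$ for probability and expectation conditional on $(t_v)_{v\in V(G)}$. Let $e(S)$ be the number of regular edges contained in $S$. The next lemma says that, as far as upper bounds on small sets are concerned, $A$ behaves like a binomial random set in which each regular edge is penalised by a factor $\theta$.

\begin{lemma}\label{product}
If $S$ and $Z$ are disjoint vertex sets with $|S|+|Z|\leq q^{3\gamma}$, then
\[
\EX_t\Bigl(\prod_{v\in S}\xi_v\prod_{v\in Z}w_v^*\Bigr)\leq2\,p^{|S|+|Z|}\,\theta^{e(S)} .
\]
\end{lemma}

\begin{proof}
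Let $W=S\cup Z$. At any stage of the process, let $M=0$ if some vertex of $S$ is stopped. Otherwise let $M$ be the product of $\xi_v$ over the processed vertices of $S$ and of the current weight $w_v$ over all other vertices of $W$. Initially $M=p^{|W|}$. Since stopped vertices never enter $A$, the final value of $M$ is the product in the statement.

Consider the step that processes $z$, and suppose it changes $M$ to $M'$. If $M=0$ then $M'=0$, so assume $M>0$. Let $j$ be the number of vertices of $W$ updated at this step, which is determined by the past. Let $f_z$ be the number of regular edges in $S$ with neck $z$.

First suppose $z\in S$. As $M>0$, we have $\pi_z=w_z$, and each of the $f_z$ edges is primed and has a head that is not stopped. These heads are distinct by linearity, so $j\geq f_z$. Therefore
\[
\EX_t(M'\mid\text{past})\leq M\Bigl(\frac{\theta}{1-(1-\theta)\pi_z}\Bigr)^j\leq M\theta^{f_z}e^{2bj}.
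\]
Now suppose $z\notin S$. Then $f_z=0$ and $M'\leq M\phi_z^j$. So $\EX_t(M'\mid\text{past})$ is at most $M$ if $j\leq1$, and at most $Me^{2bj}$ otherwise.

Let $C$ be the running total of $j$ over the steps at which $z\in S$ or $j\geq2$. We have shown that processing $z$ multiplies $Me^{-2bC}$ by at most $\theta^{f_z}$ in conditional expectation. The numbers $f_z$ depend only on $t$ and sum to $e(S)$. Hence the final value of $Me^{-2bC}$ has mean at most $p^{|W|}\theta^{e(S)}$.

The steps with $z\in S$ contribute at most $|W|^2$ to $C$. By the stopping rule, two vertices are updated together at most $B$ times. Since $j\leq j(j-1)$ for $j\geq2$, the remaining steps contribute at most $B|W|^2$. Thus $2bC=O(q^{8\gamma-s})\leq\log2$, and the lemma follows.
\end{proof}

\subsection{Proof of Lemma~\ref{oneclass}}

Taking $S=\{u,v\}$ and $Z=\varnothing$ in Lemma~\ref{product} gives (iii). For (ii), fix a vertex $v$. We show that little of its weight is lost by stopping, and that it is rarely discarded from $A$.

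\begin{lemma}\label{selected}
$\prob_t(v\in A)\geq(1-3q^{-3s^2})p$.
\end{lemma}

\begin{proof}
Since $\EX_tw_v^*=p$,
\begin{equation}\label{loss}
\prob_t(v\in A)=\EX_t\pi_v=p-\EX_t\bigl(w_v^*\,\mathbf 1\{v\text{ is stopped}\}\bigr).
\end{equation}

Let $E_1$ be the event that $v$ and some other vertex $u$ have at least $B$ common necks. There are at most $(r\Delta)^2$ possibilities for $u$; fix one. There are at most $\Delta$ vertices $z$ that are the neck both of a regular edge $e_z$ with head $v$ and of a regular edge $e_z'$ with head $u$. By linearity these two edges are unique and meet only in $z$, so the union $S_z$ of their bases has size $2r-2$. Moreover, $z$ is a common neck exactly when $S_z\subseteq A$. The bases of the $e_z$ are pairwise disjoint, as are those of the $e_z'$, so each $S_z$ meets at most $2r-2$ of the others. Thus among any $B=2rm$ common necks there are $m$ whose sets $S_z$ are pairwise disjoint. Since $r\geq2$, we have $\Delta p^{2r-2}\leq\lambda$. Lemma~\ref{product} now gives
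\[
\prob_t(E_1)\leq(r\Delta)^2\cdot\frac{2(\Delta p^{2r-2})^m}{m!}\leq2(r\Delta)^2\Bigl(\frac{e\lambda}{m}\Bigr)^m\leq q^{-3}.
\]

For each regular edge $e$ with head $v$, let $Y_e=\pi_z$ if $e$ is primed, where $z$ is its neck, and let $Y_e=0$ otherwise. Put $\Lambda=\sum_eY_e$, and let $E_2$ be the event that $\Lambda>(1+2s)\lambda$. We have $Y_e\leq b$ and $\pi_z\leq w_z^*$. Given $m$ such edges, apply Lemma~\ref{product} with $S$ the union of their bases and $Z$ the set of their necks. This shows that the product of the corresponding $Y_e$ has mean at most $2p^{rm}$. As $mb\leq s\lambda$, Lemma~\ref{moments} with $y=(1+s)\lambda$ gives
\[
\prob_t(E_2)\leq2(1+s)^{-m}\leq q^{-3}.
\]

It remains to consider large weights. For $\theta>0$ we have $\theta^s\leq1+s\log\theta+\frac12s^2\log^2\theta$, so Lemma~\ref{rate}(iii) gives
\[
\theta^{1+s}-1+(1+s)(1-\theta)\leq s\iota+\tfrac12s^2\theta\log^2\theta\leq s(1+s)\iota .
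\]
The resulting inequality also holds for $\theta=0$. Let $\kappa=s(1+s)\iota+2b$. Using $-\log(1-x)\leq x+x^2$ for $0\leq x\leq1/2$, we obtain
\[
\EX_t(\phi_z^{1+s}\mid\text{past})=\frac{1-(1-\theta^{1+s})\pi_z}{(1-(1-\theta)\pi_z)^{1+s}}\leq e^{\kappa\pi_z}.
\]
So $(w_v/p)^{1+s}\exp(-\kappa\sum\pi_z)$ is a supermartingale, where the sum is over the steps at which $v$ has been updated so far. This sum never exceeds $\Lambda$, and hence
\begin{align*}
\EX_t\bigl(w_v^*\,\mathbf 1\{w_v^*>b\text{ and not }E_2\}\bigr)
&\leq p\,(b/p)^{-s}\,\EX_t\bigl((w_v^*/p)^{1+s}\,\mathbf 1\{\text{not }E_2\}\bigr)\\
&\leq p\,q^{-s(1-s)}\,e^{(1+2s)\kappa\lambda}\\
&\leq2p\,q^{-3s^2}.
\end{align*}
The last step uses \eqref{budget}, the fact that $b\lambda\to0$, and $(1+s)(1+2s)(1-8s)\leq1-4s$.

If $v$ is stopped, then $E_1$ occurs or $w_v^*>b$. Since $w_v^*\leq1$, the expectation subtracted in \eqref{loss} is at most $2q^{-3}+2pq^{-3s^2}\leq3pq^{-3s^2}$.
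\end{proof}

\begin{lemma}\label{discarded}
$\prob(v\in A\setminus J)=O(q^{-2\gamma}p)$.
\end{lemma}

\begin{proof}
An edge fails to be regular with probability at most $\binom{r+1}2/T$. By Lemma~\ref{product}, the probability that $A$ contains such an edge through $v$ is at most $2\binom{r+1}2\Delta p^{r+1}/T=O(q^{-2\gamma}p)$.

Let $N$ be the number of regular edges through $v$ that lie in $A$. Any $j$ edges through $v$ cover $rj$ other vertices. So for $0\leq j\leq d+1$, Lemma~\ref{product} gives
\[
\EX_t\Bigl(\xi_v\binom Nj\Bigr)\leq\frac{\Delta^j}{j!}\cdot2p^{rj+1}\theta^j=2p\,\frac{\mu^j}{j!}.
\]
If $\mu=0$, then the case $j=1$ shows that $N=0$ almost surely. Otherwise $\sqrt d-\sqrt\mu\geq s\sqrt{\log q}$. Define $x>0$ by $1+x=\sqrt{d/\mu}$. If $N\geq d$, then $\sum_{j\leq d}\binom Njx^j\geq(1+x)^d$. Also $\log(1+x)\geq1-\sqrt{\mu/d}$. Therefore
\[
\prob_t(v\in A\text{ and }N\geq d)\leq2p\,e^{\mu x}(1+x)^{-d}\leq2p\,e^{-(\sqrt d-\sqrt\mu)^2}\leq2p\,q^{-s^2}.
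\]
Since $s^2=2\gamma$, the lemma follows.
\end{proof}

Together, Lemmas~\ref{selected} and \ref{discarded} give $\prob(v\in J)\geq(1-O(q^{-2\gamma}))p\geq(1-q^{-\gamma})/q$. This proves Lemma~\ref{oneclass}.

\section{Proof of the lower bounds}

Both lower bounds come from a random hypergraph. In this section $\Delta$ is large, the parameters $\Delta$, $k$, $d$ and $R$ are fixed, and $n\to\infty$. Let $H$ be the hypergraph on $n$ vertices in which each $(r+1)$-set is an edge independently with probability $\rho$, where $\rho\binom{n-1}r=\Delta-\Delta^{2/3}$.

By the Chernoff bound, a given vertex has degree greater than $\Delta$ with probability at most $\exp(-\Delta^{1/3}/3)$. The expected number of pairs of edges sharing two or more vertices stays bounded as $n\to\infty$. Delete the vertices of large degree and the vertices of these pairs of edges. By Markov's inequality, with probability at least $1/2$ this removes at most $\lfloor n/\Delta\rfloor$ vertices. In that case $H$ has an induced linear subhypergraph $G$ with maximum degree at most $\Delta$ and exactly $n'=n-\lfloor n/\Delta\rfloor$ vertices.

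Put
\[
m=n'/k\qquad\text{and}\qquad\mu=(1-2\Delta^{-1/3})\Delta/k^r .
\]
If $J$ is a fixed set of $(1+o(1))m$ vertices, then the expected degree in $H[J]$, namely $\mu_J=\rho\binom{|J|-1}r$, is at least $\mu$ for large $n$. When $\Delta=\lambda k^r$ with $1\leq\lambda\leq\sqrt k$ and $k$ large, we have $\mu\geq\lambda-1$, and so
\begin{equation}\label{shift}
I(\mu,d)\geq I(\lambda,d)-1 .
\end{equation}

\subsection{Arbitrary colourings}

\begin{lemma}\label{first}
If $I(\mu,d)>(r+1)\log(3k)$, then some linear hypergraph with maximum degree at most $\Delta$ has no $d$-defective $k$-colouring.
\end{lemma}

\begin{proof}
There are at most $(3k)^{\lceil m\rceil}$ sets $J$ of $\lceil m\rceil$ vertices. For each, the number of edges of $H[J]$ is binomial with mean $\mu_J|J|/(r+1)$. If $H[J]$ has maximum degree at most $d$, then this number is at most $d|J|/(r+1)$. By the Chernoff bound, this has probability at most $\exp(-I(\mu,d)|J|/(r+1))$. So with probability $1-o(1)$ there is no such set, and then $G$ has no $d$-defective $k$-colouring.
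\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b) and Corollary~\ref{order}]
Theorem~\ref{main}(b) follows from Lemma~\ref{first} and \eqref{shift}.

The upper bound in Corollary~\ref{order} is the smaller of the two bounds from \cite{FM,GISW} quoted in the introduction. For the lower bound, suppose that $k\leq\Delta$ colours always suffice. By Lemma~\ref{rate}(iii) and Lemma~\ref{first}, either $\mu\leq2d$ or $\mu/8\leq I(\mu,d)\leq(r+1)\log(3\Delta)$. In both cases $\Delta/k^r=O(d+\log\Delta)$.
\end{proof}

\subsection{Local rules}

The factor $r+1$ in Lemma~\ref{first} arises because each edge contributes to $r+1$ degrees. It disappears if we only examine the degrees of a small part of $J$.

\begin{lemma}\label{part}
Let $N\subseteq J$ be fixed vertex sets with $|N|=\alpha|J|$ and $\mu_J>d$. Then, in $H$,
\[
\prob\Bigl(\sum_{v\in N}\deg_J(v)\leq d|N|\Bigr)\leq\exp\bigl(-(1-r\alpha)\,I(\mu_J,d)\,|N|\bigr).
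\]
\end{lemma}

\begin{proof}
We prove this for real $d>0$; the case $d=0$ follows by taking a limit. Let $X$ be the sum in the statement, and let $a=1-d/\mu_J$. We have $1-(1-a)^j\geq ja-\binom j2a^2$ for all integers $j\geq0$. Summing over the $(r+1)$-sets $e\subseteq J$,
\[
\sum_e\rho\,|e\cap N|=\mu_J|N|\qquad\text{and}\qquad\sum_e\rho\binom{|e\cap N|}2=\binom{|N|}2\frac{r\mu_J}{|J|-1}\leq\frac{r\alpha\mu_J|N|}2 .
\]
It follows that
\[
\EX(1-a)^X\leq\exp\Bigl(-\sum_e\rho\bigl(1-(1-a)^{|e\cap N|}\bigr)\Bigr)\leq\exp\bigl(-(\mu_Ja-\tfrac12r\alpha\mu_Ja^2)|N|\bigr).
\]
Now $\prob(X\leq d|N|)\leq(1-a)^{-d|N|}\,\EX(1-a)^X$. The result follows because $\mu_Ja+d\log(1-a)=I(\mu_J,d)$, and $\frac12\mu_Ja^2\leq I(\mu_J,d)$ by Lemma~\ref{rate}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}(b)]
Let $\Delta=\lambda k^r$, $\alpha=\epsilon/(8r)$ and $M=\lceil8/(\alpha\epsilon)\rceil$. A \emph{ladder} is a sequence $J_0,\dots,J_M$ of vertex sets such that
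\begin{itemize}
\item each $|J_i|$ is within $n^{2/3}$ of $m$,
\item for $i\geq1$, the size of $N_i=J_i\setminus(J_0\cup\dots\cup J_{i-1})$ is within $n^{2/3}$ of $\alpha m$, and
\item each $H[J_i]$ has maximum degree at most $d$.
\end{itemize}

We first show that $H$ is unlikely to contain a ladder. A sequence satisfying the first two conditions is specified by $J_0,N_1,\dots,N_M$ and $M$ subsets of their union. So there are at most
\[
\exp\bigl(m((1+M\alpha)\log k+O(1))\bigr)
\]
such sequences. Fix one. For $i=1,\dots,M$, the events $\sum_{v\in N_i}\deg_{J_i}(v)\leq d|N_i|$ depend on disjoint sets of potential edges, so they are independent. By Lemma~\ref{part} and \eqref{shift}, each has probability at most $\exp(-(1+\epsilon/2)\alpha m\log k)$ when $k$ and $n$ are large. The expected number of ladders is therefore at most $\exp(m(-3\log k+O(1)))$, which tends to $0$ for large $k$. Fix an outcome $H$ that has no ladder and contains a subhypergraph $G$ as above.

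Suppose that $G$ has an $R$-local $(k,d)$-class $J$. By discarding vertices independently, using extra randomness in their own labels, we may assume that $\prob(v\in J)=1/k$ for all $v\in V(G)$. Resample the labels one at a time in a fixed cyclic order, and let $J^{(t)}$ be the set obtained after $t$ steps, for $0\leq t\leq Mn'$. Each $J^{(t)}$ has the distribution of $J$. The sets $J^{(t)}$ and $J^{(t')}$ are independent when $t'\geq t+n'$. One label affects the membership of at most $K=(r\Delta+1)^R$ vertices. By McDiarmid's inequality and a union bound, for large $n$ there is an outcome in which
\[
\bigl||J^{(t)}|-m\bigr|\leq n^{2/3}\ \text{ for all }t,\qquad|J^{(t)}\cap J^{(t')}|\leq2m/k\ \text{ whenever }t'\geq t+n'.
\]

Let $t_0=0$ and $J_0=J^{(0)}$. For $i=1,\dots,M$, let $t_i$ be the first time after $t_{i-1}$ at which $J^{(t)}$ has at least $\alpha m$ vertices outside $J_0\cup\dots\cup J_{i-1}$, and put $J_i=J^{(t_i)}$. At time $t_{i-1}+n'$ the number of such vertices is at least $m-n^{2/3}-2Mm/k>\alpha m$. So $t_i$ exists and $t_i\leq t_{i-1}+n'$. By minimality, $\alpha m\leq|N_i|\leq\alpha m+K$. Since $G$ is an induced subhypergraph of $H$, the sequence $J_0,\dots,J_M$ is a ladder, a contradiction.
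\end{proof}

\section{Open problems}

We have not determined the constant in Theorem~\ref{main}: the threshold for $I(\lambda,d)/\log k$ lies between $1$ and $r+1$. By Theorem~\ref{local}(b), a constant greater than $1$ cannot be reached by improving Lemma~\ref{oneclass}, whatever bounded radius is allowed.

Our proof also needs $\lambda\leq k^\delta$. For larger $\lambda$, the relative gain $\sqrt{(\log k)/\lambda}$ can be smaller than the proportion of vertices that we discard. We expect that the restriction is unnecessary.

\begin{conjecture}
Theorem~\ref{main}(a) holds for all $k\geq k_0(r,\epsilon)$ and all $\lambda\geq1$.
\end{conjecture}

Lastly, the use of fresh colours in each round confines the argument to ordinary colouring. Does Theorem~\ref{main}(a) hold for lists of size $k$? And does it hold with $r=1$ for triangle-free graphs?

\end{document}
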